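\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dgrad}{\bar\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathscr P}
\newcommand{\Lip}{\mathrm{Lip}_b}

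\title[L\'evy semigroups as gradient flows]{A short proof that L\'evy
semigroups are gradient flows of the entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Erbar's theorem that the semigroup of a symmetric
pure jump L\'evy process is the gradient flow of the entropy for a non-local
transport distance, and that the entropy is convex along geodesics. Once the
energy of a curve is written as a supremum over test functions, the main
estimate follows from the chain rule by completing a square. The argument
applies to every symmetric L\'evy measure. It needs no regularity of the
transition kernel, no bound on the Fisher information and no compactness.
The same formula for the energy also yields the existence of geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Jordan, Kinderlehrer and Otto \cite{JKO98}, the heat
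equation has been understood as the gradient flow of the entropy in
Wasserstein space. Jump processes call for a different metric. On finite
state spaces it was found by Maas \cite{Ma11}, Mielke \cite{Mi11} and Chow,
Huang, Li and Zhou \cite{CHLZ12}. Erbar \cite{Er14} constructed its
counterpart $\cW$ on $\R^d$. For translation invariant jump kernels with a
sufficiently regular transition density, he showed that the associated
semigroup satisfies the Evolution Variational Inequality (EVI) for the
entropy with respect to $\cW$.

The purpose of this note is to simplify the proof of this result. The
argument of \cite{Er14} starts from a minimizing curve, convolves the curve
and its flux with the transition kernel, corrects the flux, and expands the
action. It relies on a compactness theorem for fluxes, on the existence of
minimizers, on lower semicontinuity of $\cW$, on smoothness, positivity and
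decay of the kernel, on the entropy dissipation identity, and on a bound for
the Fisher information along the deformed curve. Our proof of the EVI uses
none of these.

\medskip

Several later works are related. Wirth \cite{Wi18} derives the EVI from a
gradient estimate for densities in the very general setting of quantum
Dirichlet forms; his proof also passes through the Fisher information and a
class of regular curves. For point processes see \cite{DHS24,EHS26}.
Non-homogeneous kernels are treated in \cite{PRST22,Wa24,HRT25} by means of
energy dissipation formulations in place of the EVI. The dependence of
\cite{Er14} on heat kernel estimates is discussed in \cite[Sec.~1.2]{Wa24}.

The ingredients of our argument have the following origins. The deformation
$s\mapsto P_{st}\mu_s$ of a curve, and the passage from the EVI to convexity,
are due to Daneri and Savar\'e \cite{DS08} and are used in \cite{Er14}.
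Lemma~\ref{lem:conv} is the dual form of \cite[Prop.~2.8]{Er14}.
Differentiating a test function and a regularized entropy together is the
method of Ambrosio, Gigli and Savar\'e \cite[Thm.~4.16]{AGS15} for
diffusions, see also \cite{BGL15}. There the test function solves a
Hamilton--Jacobi equation and the distance is recovered by Kantorovich
duality. Duality theorems of this kind exist for discrete transport
\cite{EMW19}, but we need none: it suffices to dualize the energy of a single
curve, which is the Riesz representation argument of
\cite[Thm.~8.3.1]{AGS05}. Semicontinuity statements parallel to those below
appear in \cite{Wi18}. Our contribution is to combine these ideas so that the
steps listed above drop out.

\subsection*{Main results}
We adopt the setting of \cite{Er14}; statement numbers quoted from that paper
refer to the preprint of April 2012. Let $\cP(\R^d)$ be the set of Borel
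probability measures, let $G=\{(x,y)\in\R^d\times\R^d:x\neq y\}$, and write
\[
 \dgrad\xi(x,y)=\xi(y)-\xi(x),\qquad \omega(x,y)=1\wedge|x-y| .
\]
The data are a kernel $J$, with $J(x,\cdot)$ a Radon measure on
$\R^d\setminus\{x\}$, and a mean $\theta:\R_+^2\to\R_+$.

\begin{assumption}\label{ass}
The measures $K_x(\mathrm dy)=\omega(x,y)^2J(x,\mathrm dy)$ depend weakly
continuously on $x$, and $M:=\sup_xK_x(\R^d)<\infty$. The function $\theta$
is continuous, symmetric, concave, positively $1$-homogeneous and
non-decreasing in each variable. It is positive and $C^1$ on $(0,\infty)^2$,
with $\theta(1,1)=1$ and $\theta(0,\cdot)=0$.
\end{assumption}

\subsubsection*{The transport distance}
For $\mu\in\cP(\R^d)$ define measures on $G$ by
$\mu^1=J(x,\mathrm dy)\mu(\mathrm dx)$, $\mu^2=J(y,\mathrm dx)\mu(\mathrm dy)$
and
\[
 \Theta_\mu=\theta\Big(\frac{\mathrm d\mu^1}{\mathrm d\lambda},
 \frac{\mathrm d\mu^2}{\mathrm d\lambda}\Big)\lambda .
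\]
Here $\lambda$ is any Radon measure dominating $\mu^1$ and $\mu^2$; by
homogeneity the choice does not matter. The action of a signed Radon measure
$\bnu$ on $G$ is
\[
 \cA(\mu,\bnu)=\frac12\int w^2\dd\Theta_\mu\quad\text{if }\bnu=w\Theta_\mu,
 \qquad \cA(\mu,\bnu)=+\infty\quad\text{otherwise}.
\]
By a \emph{curve} we mean a weakly continuous map
$(\mu_s)_{s\in[0,1]}$ into $\cP(\R^d)$, and by a \emph{test function} an
element of $C_c^\infty((0,1)\times\R^d)$. A \emph{flux} for the curve is a
Borel family $(\bnu_s)$ of signed Radon measures on $G$ with
$\int_0^1\int\omega\dd|\bnu_s|\dd s<\infty$ such that, for all test
functions $\phi$,
\begin{equation}\label{eq:ce}
 \int_0^1\Big(\int\partial_s\phi_s\dd\mu_s
 +\frac12\int\dgrad\phi_s\dd\bnu_s\Big)\dd s=0 .
\end{equation}

\begin{definition*}
$\cW^2(\sigma,\tau)$ is the infimum of $\int_0^1\cA(\mu_s,\bnu_s)\dd s$ over
all curves from $\sigma$ to $\tau$ and all their fluxes.
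\end{definition*}

A \emph{geodesic} is a family $(\mu_s)_{s\in[0,1]}$ with
$\cW(\mu_r,\mu_s)=|s-r|\,\cW(\mu_0,\mu_1)<\infty$. The next statement is
\cite[Thm.~1.2]{Er14}. We do not need it for the gradient flow, but our
approach gives a brief proof of it as well.

\begin{theorem}\label{thm:metric}
$\cW$ is a metric on $\cP(\R^d)$ with values in $[0,\infty]$, and convergence
in $\cW$ implies weak convergence. For every $\tau$, the set
$\cP_\tau=\{\mu:\cW(\mu,\tau)<\infty\}$ is a complete geodesic space.
\end{theorem}

\subsubsection*{The gradient flow}
Now let $m$ be Lebesgue measure and $J(x,A)=\nu(A-x)$, where $\nu$ is a
symmetric measure on $\R^d\setminus\{0\}$ with
$\int(1\wedge|z|^2)\,\nu(\mathrm dz)<\infty$. Symmetry of $\nu$ is the
reversibility hypothesis of \cite{Er14}: it says that
$Jm:=J(x,\mathrm dy)m(\mathrm dx)$ is symmetric. Let $\theta$ be the
logarithmic mean $\theta(r,r')=(r-r')/(\log r-\log r')$. Then
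Assumption~\ref{ass} holds. Denote by $p_t$ the law at time $t$ of the L\'evy
process with generator
\[
 \cL u(x)=\frac12\int\big(u(x+z)+u(x-z)-2u(x)\big)\,\nu(\mathrm dz),
\]
and put $P_t\mu=p_t*\mu$. The entropy is $\cH(\mu)=\int\rho\log\rho\dd m$ if
$\mu=\rho m$ with $(\rho\log\rho)_+$ integrable, and $\cH(\mu)=+\infty$
otherwise. We write $\mathrm d^+/\mathrm dt$ for the upper right derivative.

\begin{theorem}\label{thm:main}
Let $\nu$ be any symmetric L\'evy measure, let $\mu\in\cP(\R^d)$,
$\sigma\in\cP_\mu$ and $t>0$.
\begin{enumerate}[\upshape(i)]
\item If $\cH(P_t\mu)>-\infty$, then
\begin{equation}\label{eq:int}
 \tfrac12\cW^2(P_t\mu,\sigma)+t\,\cH(P_t\mu)
 \le\tfrac12\cW^2(\mu,\sigma)+t\,\cH(\sigma).
\end{equation}
\item The Evolution Variational Inequality
\begin{equation}\label{eq:evi}
 \frac12\frac{\mathrm d^+}{\mathrm dt}\cW^2(P_t\mu,\sigma)+\cH(P_t\mu)
 \le\cH(\sigma)
\end{equation}
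holds whenever its left side is defined. This is the case if
$\cH(P_t\mu)>-\infty$ and $\cH(\sigma)<\infty$; otherwise \eqref{eq:evi} has
no content.
\item Let $(\mu_s)$ be a geodesic such that $\cH(P_T\mu_0)>-\infty$ for some
$T>0$. Then $\cH>-\infty$ along the geodesic, and
\begin{equation}\label{eq:convex}
 \cH(\mu_s)\le(1-s)\cH(\mu_0)+s\,\cH(\mu_1)\qquad\text{for }0<s<1 .
\end{equation}
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) are \cite[Thm.~1.3]{Er14}, with the assumption on the
transition kernel removed. The value $-\infty$ requires a comment. In
\cite{Er14} it is taken not to occur along the flow: Definition~5.3 there
admits only functionals with values in $(-\infty,\infty]$, Proposition~5.4
asserts that $\cH(P_t\mu)$ is always finite, and the proof depends on this.
The bound $\cH(P_t\mu)>-\infty$ does hold if $\log(1+|x|)$ is integrable for
$\mu$ and $p_t$, by comparison with the density $c(1+|x|)^{-d-1}$. It does not
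hold for every $\mu$. If $\mu$ has density $c|x|^{-d}(\log|x|)^{-2}$ on
$\{|x|>e\}$, then $\cH(P_t\mu)\le\cH(\mu)=-\infty$. The condition in (iii)
thus makes a premise of \cite{Er14} explicit. When it fails we do not prove
\eqref{eq:convex}, and neither does the argument given there.

The choice $\nu(\mathrm dz)=c_\alpha|z|^{-d-\alpha}\dd z$ gives the following,
without any heat kernel estimate.

\begin{corollary}\label{cor:frac}
For $0<\alpha<2$ the semigroup generated by $-(-\Delta)^{\alpha/2}$ is the
gradient flow of $\cH$, in the sense of Theorem~\ref{thm:main}, for the
distance built from this L\'evy measure.
\end{corollary}

Formally, the proof runs as follows. Put
$Q_\mu(\xi)=\frac12\int|\dgrad\xi|^2\dd\Theta_\mu$. Take a curve with flux
$(\bnu_s)$, let $\rho_s$ be the density of $P_{st}\mu_s$, and test
$\partial_s\rho_s$ against $g_s=\phi_s+t\log\rho_s$. Young's and Jensen's
inequalities bound the contribution of the flux, the semigroup contributes a
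cross term, and together they give
\[
 2\int g_s\,\partial_s\rho_s\dd m
 \le\cA(\mu_s,\bnu_s)+Q_{\rho_sm}(\phi_s)-t^2Q_{\rho_sm}(\log\rho_s).
\]
Discard the last term, integrate in $s$ and take the supremum over $\phi$.
The result is \eqref{eq:int}. To make this rigorous we only have to mollify
$\rho_s$ and add a constant to it.

\subsection*{Organization of the paper}
Section~\ref{sec:action} treats the form $Q_\mu$, and Section~\ref{sec:ce}
gives the formula for the energy of a curve. Theorem~\ref{thm:metric} is
proved in Section~\ref{sec:metric} and Theorem~\ref{thm:main} in
Section~\ref{sec:flow}. The latter proof is independent of
Section~\ref{sec:metric}.

\section{The action functional and its dual form}\label{sec:action}

Let $\Lip$ denote the bounded Lipschitz functions on $\R^d$. Each
$\xi\in\Lip$ satisfies $|\dgrad\xi|\le C\omega$. For $v\in\R$ put
$(a(v),b(v))=\nabla\theta(e^v,1)$. The functions $a,b$ are continuous and
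non-negative, and concavity and homogeneity give
\begin{equation}\label{eq:tangent}
 \theta(r,r')\le a(v)r+b(v)r',\qquad\text{with equality if }r=e^vr' .
\end{equation}
Since $a(0)=b(0)=\frac12$, we have $\int\omega^2\dd\Theta_\mu\le M$. If
$\cA(\mu,\bnu)<\infty$ and $\xi\in\Lip$, the Cauchy--Schwarz inequality
yields
\begin{gather}
 \int\omega\dd|\bnu|\le\sqrt{2M\cA(\mu,\bnu)},\label{eq:mass}\\
 \Big|\int\dgrad\xi\dd\bnu\Big|\le2\sqrt{\cA(\mu,\bnu)Q_\mu(\xi)}
 \le\cA(\mu,\bnu)+Q_\mu(\xi).\label{eq:young}
\end{gather}
The dependence of $\Theta_\mu$ on $\mu$ is described by the following lemma.

\begin{lemma}\label{lem:inf}
Let $F$ be continuous on $G$ with $0\le F\le C\omega^2$. For $v\in C_b(G)$ set
\[
 q_v(x)=\int\big[F(x,y)\,a(v(x,y))+F(y,x)\,b(v(y,x))\big]J(x,\mathrm dy).
\]
Then $q_v\in C_b(\R^d)$, and for all $\mu\in\cP(\R^d)$
\[
 \int F\dd\Theta_\mu=\inf_{v\in C_b(G)}\int q_v\dd\mu .
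\]
In particular, the left side is weakly upper semicontinuous in $\mu$.
\end{lemma}

\begin{proof}
The measure $\delta_x\otimes K_x$ is weakly continuous in $x$ and does not
charge the diagonal. Since $q_v(x)$ is its integral against a bounded function
that is continuous off the diagonal, $q_v\in C_b(\R^d)$.

Write $\mu^i=\rho^i\lambda$ with $\lambda=\mu^1+\mu^2$. Then $F\lambda$ is
finite, and by \eqref{eq:tangent}
\[
 \int q_v\dd\mu=\int\big(a(v)\rho^1+b(v)\rho^2\big)F\dd\lambda
 \ge\int F\dd\Theta_\mu .
\]
For the bounded Borel function $v=\log\frac{\rho^1+\eps}{\rho^2+\eps}$ we have
$a(v)\rho^1+b(v)\rho^2\le\theta(\rho^1+\eps,\rho^2+\eps)$, which decreases to
$\theta(\rho^1,\rho^2)$ as $\eps\downarrow0$. Such a $v$ is the
$F\lambda$-a.e.\ limit of a uniformly bounded sequence in $C_b(G)$, so
dominated convergence gives the reverse inequality for the infimum.
\end{proof}

For $\kappa\in\cP(\R^d)$ write $\xi^\kappa(x)=\int\xi(x+z)\,\kappa(\mathrm dz)$.

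\begin{lemma}\label{lem:conv}
If $J$ is translation invariant, then
$Q_\mu(\xi^\kappa)\le Q_{\kappa*\mu}(\xi)$ for all $\xi\in\Lip$ and
$\mu,\kappa\in\cP(\R^d)$.
\end{lemma}

\begin{proof}
Let $q_v$ correspond to $F=\frac12|\dgrad\xi|^2$. By Jensen's inequality and
translation invariance,
\[
 Q_\mu(\xi^\kappa)\le\int Q_\mu\big(\xi(\cdot+z)\big)\,\kappa(\mathrm dz)
 =\int Q_{\delta_z*\mu}(\xi)\,\kappa(\mathrm dz)\le\int q_v\dd(\kappa*\mu).
\]
Now take the infimum over $v$.
\end{proof}

\section{The continuity equation and the energy of a curve}\label{sec:ce}

We first enlarge the class of functions allowed in \eqref{eq:ce}.

\begin{lemma}\label{lem:test}
Let $(\bnu_s)$ be a flux for $(\mu_s)$, and let $\phi$ be bounded and
Lipschitz on $[0,1]\times\R^d$ with $\partial_s\phi$ continuous. Then
$s\mapsto\int\phi_s\dd\mu_s$ is absolutely continuous, with derivative
$\int\partial_s\phi_s\dd\mu_s+\frac12\int\dgrad\phi_s\dd\bnu_s$.
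\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(0,1)$. Mollifying $\eta\phi$ and cutting off in space,
we obtain uniformly bounded, uniformly Lipschitz test functions $\phi^n$ with
$\phi^n\to\eta\phi$ and $\partial_s\phi^n\to\partial_s(\eta\phi)$ pointwise.
As $|\dgrad\phi^n_s|\le C\omega$, dominated convergence shows that
\eqref{eq:ce} holds for $\eta\phi$. Thus the continuous function
$s\mapsto\int\phi_s\dd\mu_s$ has the stated integrable function as its
distributional derivative.
\end{proof}

Along a curve $\mu=(\mu_s)$ the family $(\Theta_{\mu_s})$ is Borel, by
Lemma~\ref{lem:inf}. We define the \emph{energy} of the curve by
\[
 \cE(\mu)=\sup_\phi\cE(\mu,\phi),\qquad
 \cE(\mu,\phi)=-\int_0^1\Big(2\int\partial_s\phi_s\dd\mu_s
 +Q_{\mu_s}(\phi_s)\Big)\dd s,
\]
where $\phi$ ranges over all test functions. No flux appears in this
expression.

\begin{proposition}\label{prop:energy}
$\cE(\mu)$ is the infimum of $\int_0^1\cA(\mu_s,\bnu_s)\dd s$ over the fluxes
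of $\mu$, and the infimum is attained if it is finite. Hence
$\cW^2(\sigma,\tau)$ is the infimum of $\cE$ over the curves from $\sigma$ to
$\tau$.
\end{proposition}

\begin{proof}
For any flux, \eqref{eq:ce} and \eqref{eq:young} give
$\cE(\mu,\phi)\le\int_0^1\cA(\mu_s,\bnu_s)\dd s$. Conversely, suppose that
$\cE(\mu)<\infty$. Put
$\Lambda(\phi)=-\int_0^1\int\partial_s\phi_s\dd\mu_s\dd s$, and let
$\|\cdot\|$ be the $L^2$-norm for the measure $\frac12\Theta_{\mu_s}\dd s$ on
$G\times(0,1)$. Then $2c\Lambda(\phi)-c^2\|\dgrad\phi\|^2\le\cE(\mu)$ for all
$c\in\R$, so that $\Lambda(\phi)^2\le\cE(\mu)\|\dgrad\phi\|^2$. The Riesz
representation theorem provides a Borel function $w$ with
$\|w\|^2\le\cE(\mu)$ and
\[
 \Lambda(\phi)=\frac12\int_0^1\int w_s\,\dgrad\phi_s\dd\Theta_{\mu_s}\dd s
 \qquad\text{for all test functions }\phi .
\]
Set $\bnu_s=w_s\Theta_{\mu_s}$, and $\bnu_s=0$ on the null set where
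$w_s\notin L^2(\Theta_{\mu_s})$. By \eqref{eq:mass} this is a flux, and its
total action is $\|w\|^2$.
\end{proof}

\begin{lemma}\label{lem:triangle}
$\cW$ is symmetric, and for $0<s<1$
\begin{equation}\label{eq:triangle}
 \cW^2(\sigma,\tau)\le\frac{\cW^2(\sigma,\mu)}{s}+\frac{\cW^2(\mu,\tau)}{1-s}.
\end{equation}
In particular, $\cW$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
For symmetry, reverse time and change the sign of the flux. For
\eqref{eq:triangle}, run a curve from $\sigma$ to $\mu$ on $[0,s]$ and a curve
from $\mu$ to $\tau$ on $[s,1]$, dividing their fluxes by $s$ and $1-s$. The
total actions are divided by the same numbers. By Lemma~\ref{lem:test} the
boundary terms at time $s$ cancel, so \eqref{eq:ce} holds. The triangle
inequality follows by optimizing in $s$.
\end{proof}

\section{Geodesics of the transport distance}\label{sec:metric}

Let $\mu$ be a curve of finite energy, let $\xi\in\Lip$ and $r<s$.
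Lemma~\ref{lem:test} and \eqref{eq:young}, applied to an optimal flux, give
\begin{equation}\label{eq:holder}
 \Big|\int\xi\dd\mu_s-\int\xi\dd\mu_r\Big|^2
 \le(s-r)\,\cE(\mu)\sup_{\sigma\in\cP(\R^d)}Q_\sigma(\xi).
\end{equation}
Let $\beta(\sigma,\tau)$ be the supremum of $\int\xi\dd(\sigma-\tau)$ over
all $1$-Lipschitz $\xi$ with values in $[0,1]$. This is a complete metric on
$\cP(\R^d)$ inducing weak convergence \cite[Ch.~11]{Du02}. For such $\xi$ we
have $Q_\sigma(\xi)\le M/2$, hence
\begin{equation}\label{eq:beta}
 \beta(\mu_r,\mu_s)^2\le\tfrac M2(s-r)\,\cE(\mu),\qquad
 \beta^2\le\tfrac M2\cW^2 .
\end{equation}
Tightness will come from the following cut-off functions.

\begin{lemma}\label{lem:cutoff}
For all $R,\eps>0$ there is $\chi\in\Lip$ with values in $[0,1]$, equal to $0$
on $\{|x|\le R\}$ and to $1$ outside a bounded set, such that
$Q_\sigma(\chi)\le\eps$ for all $\sigma\in\cP(\R^d)$.
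\end{lemma}

\begin{proof}
Fix an integer $N$. For $x$ in a compact set the measures $K_x$ form a weakly
compact, hence tight, family. So we can choose $R_1=R$ and $R_{j+1}\ge R_j+2$
such that $J(x,\{|y|>R_{j+1}\})\le N^{-2}$ whenever $|x|\le R_j+1$. Put
\[
 \chi(x)=\frac1N\sum_{j=1}^N1\wedge(|x|-R_j)_+ ,
\]
so that $|\dgrad\chi|\le\omega$. Let $|x|<|y|$. If $|x|>R_N+1$, then
$\dgrad\chi(x,y)=0$. Otherwise let $j$ be the least index with $|x|\le R_j+1$.
If $|y|\le R_{j+1}$, only the $j$-th summand can differ at $x$ and $y$, and so
$|\dgrad\chi|\le\omega/N$. It follows that
$\int_{|y|>|x|}|\dgrad\chi|^2J(x,\mathrm dy)\le(M+1)N^{-2}$ for every $x$.
Since $\Theta_\sigma$ is symmetric, \eqref{eq:tangent} gives, for any
$v\in\R$,
\[
 Q_\sigma(\chi)=\int_{|x|<|y|}|\dgrad\chi|^2\dd\Theta_\sigma
 \le a(v)\frac{M+1}{N^2}+b(v)M .
\]
Now $b(v)\le\theta(e^v,1)\to0$ as $v\to-\infty$. Choose first $v$ and then
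$N$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $\mu^n$ be curves with bounded energies and tight initial points. Then a
subsequence converges weakly at every time to a curve $\mu$ with
$\cE(\mu)\le\liminf_n\cE(\mu^n)$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which the energies tend to their lower limit. By
\eqref{eq:holder} with $\xi=\chi$, the family of all $\mu^n_s$ is tight. By
\eqref{eq:beta} the curves are equicontinuous, so the Arzel\`a--Ascoli theorem
gives a limit curve $\mu$ along a further subsequence. For each test function,
Lemma~\ref{lem:inf} and Fatou's lemma show that
$\cE(\mu,\phi)\le\liminf_n\cE(\mu^n,\phi)$. Take the supremum over $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Constant curves have zero energy, so Lemma~\ref{lem:triangle} and
\eqref{eq:beta} prove the first sentence. By Propositions~\ref{prop:energy}
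and~\ref{prop:compact}, $\cW$ is weakly lower semicontinuous, and its defining
infimum is attained when finite. A $\cW$-Cauchy sequence $(\sigma_n)$ is
$\beta$-Cauchy and so has a weak limit $\sigma$. Then
$\cW(\sigma_n,\sigma)\le\liminf_k\cW(\sigma_n,\sigma_k)\to0$, which proves
completeness.

Finally, let $(\mu,\bnu)$ be a minimizer and $W=\cW(\mu_0,\mu_1)$. For
$I=[r,s]$ put $A_I=\int_I\cA(\mu_{s'},\bnu_{s'})\dd s'$. Rescaling time shows
that $\cW^2(\mu_r,\mu_s)\le|I|A_I$. Summing over the intervals $[0,r]$,
$[r,s]$ and $[s,1]$, we find
\[
 W\le\cW(\mu_0,\mu_r)+\cW(\mu_r,\mu_s)+\cW(\mu_s,\mu_1)
 \le\sum_I\sqrt{|I|A_I}\le\Big(\sum_IA_I\Big)^{1/2}=W .
\]
Equality holds throughout. Hence $A_I=|I|W^2$ and
$\cW(\mu_r,\mu_s)=(s-r)W$.
\end{proof}

\section{Gradient flow and geodesic convexity of the entropy}\label{sec:flow}

From now on we are in the setting of Theorem~\ref{thm:main}. For a function
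$\rho\ge0$ write $\hat\rho(x,y)=\theta(\rho(x),\rho(y))$. If $\mu=\rho m$,
then $\Theta_\mu=\hat\rho\,Jm$ by the symmetry of $Jm$.

All we use about the process is that $(p_t)_{t\ge0}$ is a weakly continuous
convolution semigroup of symmetric probability measures, with
$\partial_t(p_t*k)=p_t*\cL k=\cL(p_t*k)$ for $k\in C_c^\infty(\R^d)$, see
\cite[Sec.~3.3]{App04}. If $u$ is smooth and its derivatives of order at most
two are bounded and integrable, then $\cL u$ is bounded, continuous and
integrable, and
\begin{equation}\label{eq:ibp}
 \int g\,\cL u\dd m=-\frac12\int\dgrad g\,\dgrad u\dd Jm
 \qquad\text{for }g\in\Lip .
\end{equation}
Indeed, for each fixed jump $z$ this is a change of variables in $x$. On both
sides the $L^1(m)$-norm of the integrand is $O(1\wedge|z|^2)$, so we may
integrate in $z$.

For $0<\delta\le1$ let
\[
 f_\delta(r)=(r+\delta)\log(r+\delta)-\delta\log\delta .
\]
Put $\cH_\delta(\rho m)=\int f_\delta(\rho)\dd m$, and $\cH_\delta=+\infty$ on
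measures without a density. We have
$(1+\log\delta)r\le f_\delta(r)\le r\log(r+\delta)+r$, and
$f_\delta(r)\downarrow r\log r$ as $\delta\downarrow0$. Therefore
\begin{equation}\label{eq:Hdelta}
 \cH_\delta\downarrow\cH\quad\text{as }\delta\downarrow0,\qquad
 \cH_\delta(\kappa*\mu)\le\cH_\delta(\mu)\quad\text{for }\kappa\in\cP(\R^d),
\end{equation}
by monotone convergence and Jensen's inequality. Moreover, $\cH_\delta$ is
weakly lower semicontinuous. This is the classical fact
\cite[Thm.~2.34]{AFP00} that $\rho m\mapsto\int\Phi(\rho)\dd m$, extended by
$+\infty$, is weakly lower semicontinuous for every non-negative, convex and
superlinear $\Phi$; here $\Phi(r)=f_\delta(r)-(1+\log\delta)r$.

The next estimate is the core of the proof.

\begin{proposition}\label{prop:key}
Let $\mu$ be a curve of finite energy, let $t>0$, and set
$\tilde\mu_s=P_{st}\mu_s$. Then for every test function $\phi$,
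\begin{equation}\label{eq:key}
 \cE(\tilde\mu,\phi)+2t\,\cH(P_t\mu_1)\le\cE(\mu)+2t\,\cH(\mu_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $(\bnu_s)$ be an optimal flux for $\mu$, and let $k\in C_c^\infty(\R^d)$ be
a probability density supported in $\{|x|\le\eps\}$. Define
\[
 \kappa_s=k*p_{st},\qquad u_s=\kappa_s*\mu_s,\qquad \rho_s=u_s+\delta,\qquad
 g_s=\phi_s+t(1+\log\rho_s).
\]
Thus $u_s$ is the density of $k*\tilde\mu_s$. Every spatial derivative of
$\kappa_s$ and $u_s$ is bounded in $L^1\cap L^\infty$ uniformly in $s$. In
particular $g_s\in\Lip$, with bounds uniform in $s$.

Apply Lemma~\ref{lem:test} to $(s,y)\mapsto\kappa_s(x-y)$. It shows that
$s\mapsto u_s(x)$ is absolutely continuous for each $x$, with derivative
\begin{equation}\label{eq:udot}
 \dot u_s(x)=t\,\cL u_s(x)
 +\frac12\int\big[\kappa_s(x-y')-\kappa_s(x-y)\big]\,
 \bnu_s(\mathrm dy,\mathrm dy').
\end{equation}
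As a function of $x$, the bracket has $L^1$-norm at most $C\omega(y,y')$, so
$\dot u\in L^1((0,1)\times\R^d)$. We differentiate
$\phi_su_s+tf_\delta(u_s)$ in $s$ for fixed $x$ and integrate over $s$ and
$x$. Since $\phi$ vanishes at $s=0$ and $s=1$, this gives
\begin{equation}\label{eq:chain}
 t\,\cH_\delta(u_1m)-t\,\cH_\delta(u_0m)
 =\int_0^1\int\big(\partial_s\phi_s\,u_s+g_s\dot u_s\big)\dd m\dd s .
\end{equation}

We estimate the last term for a.e.\ $s$ and omit $s$ from the notation. By
\eqref{eq:udot}, Fubini's theorem and \eqref{eq:ibp},
\[
 2\int g\dot u\dd m=\int\dgrad(g^\kappa)\dd\bnu-t\int\dgrad g\,\dgrad u\dd Jm .
\]
By \eqref{eq:young}, Lemma~\ref{lem:conv} and $\hat u\le\hat\rho$, the first
integral on the right is at most
$\cA(\mu,\bnu)+\frac12\int|\dgrad g|^2\hat\rho\dd Jm$. In the second, the
definition of the logarithmic mean gives
$t\dgrad u=t\hat\rho\,\dgrad\log\rho=\hat\rho\,\dgrad(g-\phi)$. Hence
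\begin{equation}\label{eq:square}
\begin{split}
 2\int g\dot u\dd m
 &\le\cA(\mu,\bnu)
 +\frac12\int\big[|\dgrad g|^2-2\dgrad g\,\dgrad(g-\phi)\big]\hat\rho\dd Jm\\
 &\le\cA(\mu,\bnu)+\frac12\int|\dgrad\phi|^2\hat\rho\dd Jm ,
\end{split}
\end{equation}
because the bracket equals $|\dgrad\phi|^2-|\dgrad(g-\phi)|^2$. Denote the
last term of \eqref{eq:square} by $B_s$. Combining \eqref{eq:chain},
\eqref{eq:square} and \eqref{eq:Hdelta}, we obtain
\begin{equation}\label{eq:approx}
 -\int_0^1\Big(2\int\partial_s\phi_s\,u_s\dd m+B_s\Big)\dd s
 +2t\,\cH_\delta(k*P_t\mu_1)\le\cE(\mu)+2t\,\cH_\delta(\mu_0).
\end{equation}

It remains to remove $\eps$ and $\delta$. Let $q_v$ correspond to
$F=\frac12|\dgrad\phi_s|^2$ in Lemma~\ref{lem:inf}. It is $m$-integrable,
since $\int F\dd Jm<\infty$, and \eqref{eq:tangent} gives
\[
 B_s\le\int q_v\dd(k*\tilde\mu_s)+\delta\int q_v\dd m .
\]
Taking $v=0$ shows that $B_s$ is bounded uniformly in $s,\eps,\delta$. Letting
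$\eps,\delta\to0$ and then minimizing over $v$ shows that
$\limsup B_s\le Q_{\tilde\mu_s}(\phi_s)$. By Fatou's lemma, the lower limit of
the first term in \eqref{eq:approx} is at least $\cE(\tilde\mu,\phi)$.
Furthermore,
$\liminf_{\eps\to0}\cH_\delta(k*P_t\mu_1)\ge\cH_\delta(P_t\mu_1)\ge\cH(P_t\mu_1)$.
Letting first $\eps\to0$ and then $\delta\to0$ in \eqref{eq:approx} proves
\eqref{eq:key}.
\end{proof}

To pass to the limit of small times we need two elementary facts.

\begin{lemma}\label{lem:semigroup}
Let $\mu,\sigma,\kappa\in\cP(\R^d)$.
\begin{enumerate}[\upshape(a)]
\item $\cW(\kappa*\mu,\kappa*\sigma)\le\cW(\mu,\sigma)$.
\item The function $t\mapsto\cH(P_t\mu)$ is non-increasing on $[0,\infty)$. If
$\cH(P_T\mu)>-\infty$ for some $T>0$, then $\cH(P_t\mu)\to\cH(\mu)$ as
$t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a curve $(\mu_s)$ with flux $(\bnu_s)$ and a test function $\phi$.
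Lemma~\ref{lem:test} for $\phi_s^\kappa$, together with \eqref{eq:young} and
Lemma~\ref{lem:conv}, gives
$\cE((\kappa*\mu_s),\phi)\le\int_0^1\cA(\mu_s,\bnu_s)\dd s$. Now apply
Proposition~\ref{prop:energy}.

(b) Monotonicity follows from \eqref{eq:Hdelta}. For the limit we may
therefore assume that $\cH(P_t\mu)$ is finite for $0<t\le T$. The function
$f_\delta(r)-r\log r$ is non-negative and concave, so by Jensen's inequality
its integral increases under convolution. Thus, for $0<t\le T$,
\[
 \cH(P_t\mu)\ge\cH_\delta(P_t\mu)-\big[\cH_\delta(P_T\mu)-\cH(P_T\mu)\big].
\]
Let $t\to0$, using lower semicontinuity of $\cH_\delta$, and then let
$\delta\to0$. This gives $\liminf_{t\to0}\cH(P_t\mu)\ge\cH(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) In \eqref{eq:key}, take the supremum over $\phi$ and then the infimum over
all curves from $\sigma$ to $\mu$. By Proposition~\ref{prop:energy} we obtain
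\eqref{eq:int}. Note the consequence
\begin{equation}\label{eq:finite}
 \cW(\mu,\sigma)<\infty\ \text{ and }\ \cH(P_t\mu)>-\infty
 \quad\Longrightarrow\quad\cH(\sigma)>-\infty .
\end{equation}

(ii) Assume that $\cH(P_t\mu)>-\infty$ and $\cH(\sigma)<\infty$. By (i), both
$\cH(P_t\mu)$ and $\cW(P_t\mu,\sigma)$ are finite. Hence $\cW(\mu,P_t\mu)$ is
finite, and by Lemma~\ref{lem:semigroup}(a) so is
$\cW(\mu,P_{2t}\mu)\le2\cW(\mu,P_t\mu)$. Now \eqref{eq:finite}, with
$P_{2t}\mu$ in place of $\sigma$, shows that $\cH(P_{2t}\mu)>-\infty$. For
$0<h\le t$ we can therefore apply (i) to $P_t\mu$ with time $h$:
\[
 \frac{\cW^2(P_{t+h}\mu,\sigma)-\cW^2(P_t\mu,\sigma)}{2h}+\cH(P_{t+h}\mu)
 \le\cH(\sigma).
\]
Letting $h\downarrow0$ and using Lemma~\ref{lem:semigroup}(b) gives
\eqref{eq:evi}.

(iii) Let $s\in[0,1]$. Since $\cW(P_{T/2}\mu_0,P_{T/2}\mu_s)<\infty$, the
implication \eqref{eq:finite} yields
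$\cH(\mu_s)\ge\cH(P_{T/2}\mu_s)>-\infty$. To prove \eqref{eq:convex} we may
assume that $\cH(\mu_0)$ and $\cH(\mu_1)$ are finite. Put
$W=\cW(\mu_0,\mu_1)$. For $0<s<1$ and $0<t\le T/2$, part (i) gives
\begin{align*}
 \cW^2(P_t\mu_s,\mu_0)+2t\,\cH(P_t\mu_s)&\le s^2W^2+2t\,\cH(\mu_0),\\
 \cW^2(P_t\mu_s,\mu_1)+2t\,\cH(P_t\mu_s)&\le(1-s)^2W^2+2t\,\cH(\mu_1).
\end{align*}
Add these with weights $1-s$ and $s$. The distance terms on the right sum to
$s(1-s)W^2$, and by \eqref{eq:triangle} those on the left sum to at least
$s(1-s)W^2$. Hence $\cH(P_t\mu_s)\le(1-s)\cH(\mu_0)+s\,\cH(\mu_1)$. Letting
$t\downarrow0$ by Lemma~\ref{lem:semigroup}(b) finishes the proof.
\end{proof}

\begin{remark}
The proof of (ii) shows that $P_t\mu$ has finite entropy and lies in $\cP_\mu$
whenever \eqref{eq:evi} has content for some $\sigma$. For the fractional
Laplacian, $P_t\mu\in\cP_\mu$ for every $\mu$. Indeed, $\cH(p_r)$ is finite and
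equals $\cH(p_1)-\frac d\alpha\log r$ by scaling. Lemma~\ref{lem:semigroup}(a)
and \eqref{eq:int} with $\mu=\sigma=p_r$ and $t=r$ then give
\[
 \cW^2(P_r\mu,P_{2r}\mu)\le\cW^2(p_r,p_{2r})\le\frac{2d\log2}{\alpha}\,r .
\]
Summing the distances over $r=2^{-j}t$, $j\ge1$, and using the lower
semicontinuity of $\cW$ from Section~\ref{sec:metric}, we obtain
$\cW(\mu,P_t\mu)\le C\sqrt t$.
\end{remark}

\end{document}
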